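# Corrections beyond NLO to Heavy Quark Photoproduction with Polarized Beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive results beyond NLO for the total cross section of heavy flavor photoproduction with longitudinally polarized beams, keeping the exact mass dependence. For the light quark induced channel we obtain the NLO coefficient analytically, the complete $n_f$-dependent part at NNLO, and the leading power of $n_f$ at every higher order. For a photon coupled to the heavy quark we also determine the first moments of the gluon and quark coefficients through NNLO, for all color factors. They vanish except for one NNLO gluonic term, which we reduce to an integral over one-loop light-by-light amplitudes. A sum rule for the gluon spin follows.

## 1 Introduction

Open charm photoproduction gives access to the polarized gluon density $\Delta g$ through $\vec\gamma\vec g\to Q\bar Q$. Bojak and Stratmann computed the NLO corrections [1,2]. They found them to be large, and found a light quark background $\vec\gamma\vec q\to Q\bar Qq$ that must be subtracted before $\Delta g$ is extracted. The calculation was repeated in [3] and extended to virtual photons in [4]. These works obtain the total NLO cross sections by numerical integration. Analytic forms exist for $\gamma\gamma\to Q\bar Q$ [5] and for the pure-singlet term in DIS [6]. Beyond NLO there are results near threshold [7] and for photon virtualities far above the quark mass [8]. We know of no NNLO result for this process that holds at intermediate energies.

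One exact constraint is the Drell–Hearn–Gerasimov (DHG) sum rule [9]. Brodsky and Schmidt used it to explain why $\int ds\,\Delta\hat\sigma/s$ vanishes for the Born process [10]. The analogous statement for a photon target was argued to all orders in [11] and examined at NLO with massive quarks in [12].

In what follows we go beyond NLO in two ways. We solve the light quark channel at large $n_f$ to all orders, and we extend the sum rule to the $\overline{\rm MS}$ heavy quark coefficients through NNLO. This is not a complete NNLO calculation: the gluon channel and the $n_f$-independent quark terms are fixed only in their first moments.

## 2 Technical Framework

Let $m$ be the pole mass, $n_f$ the number of light flavors and $\mu=\mu_r=\mu_f$. We set $\rho=4m^2/s$, $L=\ln(\mu^2/m^2)$ and $T_F=1/2$, and write
$$
\Delta\hat\sigma_{i\gamma}=\tfrac12\left[\hat\sigma(++)-\hat\sigma(+-)\right]=\frac{\alpha\alpha_s}{m^2}\sum_{k\ge0}(4\pi\alpha_s)^k\,\Delta f^{(k)}_{i\gamma}(\rho,L).\tag{1}
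$$
Each event containing heavy quarks is counted once. As in [1], $\Delta c_{i\gamma}$ is the coefficient of $e_Q^2$ in $\Delta f_{i\gamma}$, and $\Delta d_{q\gamma}$ is that of $e_q^2$. We absorb the scale logarithms into these functions. Moments are defined by
$$
\Delta c(N)=\int_0^1d\rho\,\rho^{N-2}\,\Delta c(\rho),\tag{2}
$$
so that $N=1$ is the DHG integral. We use the HVBM scheme in $n=4-2\epsilon$ dimensions.

The quark channel terms of order $\alpha\alpha_s^2(\alpha_sn_f)^k$ arise by inserting light quark bubbles into the gluon propagators of the NLO graphs. Any other light quark loop costs a further power of $\alpha_s$. The $e_Qe_q$ interference drops out of the total cross section by Furry's theorem. We treat the $e_Q^2$ part in (i), the $e_q^2$ part in (ii), and the sum rule in (iii).

### (i) Photon coupled to the heavy quark

We combine the structure function method [13] with standard bubble chain techniques [14]. The quark $p$ emits a gluon $q$ with $q^2=-Q^2$, which fuses with the photon $k$. Define
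$$
\nu=2k\cdot q=ys,\qquad z=Q^2/\nu,\qquad r=4m^2/(\nu-Q^2),\qquad \beta_r=\sqrt{1-r}.
$$
The cross section for this fusion is $\alpha\alpha_se_Q^2\,h/m^2$, with [10]
$$
h(\nu,Q^2)=\frac{2\pi m^2}{\nu}\left[(3-4z)\beta_r-(1-2z)\ln\frac{1+\beta_r}{1-\beta_r}\right].\tag{3}
$$
At $Q^2=0$ it reduces to $\Delta c^{(0)}_{g\gamma}$. We denote its $n$-dimensional version by $h_\epsilon$.

After integration over the heavy quark momenta, no vector transverse to $k$ and $q$ remains. The polarized heavy quark tensor is therefore $h_\epsilon$ times a single structure, $e_1'^{\,\mu}e_2'^{\,\nu}-e_2'^{\,\mu}e_1'^{\,\nu}$. Here $e_i'=e_i-k\,(q\cdot e_i)/(k\cdot q)$, and $e_{1,2}$ are the linear photon polarizations. The light quark tensor is proportional to $\epsilon_{\mu\nu\rho\sigma}p^\rho q^\sigma$.

Since $(p-q)^2=0$, we have $q=yp-(Q^2/s)k+q_T$ with $q_T^2=(1-y)Q^2$. Contracting the two tensors gives
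$$
\epsilon(e_1',e_2',p,q)=-\frac{Q^2}{ys}\left[y+2(1-y)\frac{\bar q_T^{\,2}}{q_T^2}\right]\epsilon(e_1,e_2,p,k),\tag{4}
$$
where $\bar q_T$ is the four-dimensional part of $q_T$. The angular average of $\bar q_T^{\,2}/q_T^2$ is $1/(1-\epsilon)$. This term multiplies a collinear pole and must be kept. Including the phase space of the outgoing quark, we obtain
$$
\Delta\sigma^{\rm bare}_{q\gamma}=\frac{\alpha e_Q^2}{m^2}\frac{C_F}{2\pi}\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\int_0^1\frac{dy}{(1-y)^{\epsilon}}\left[y+\frac{2(1-y)}{1-\epsilon}\right]\int\frac{dQ^2}{Q^2}\,X\,\alpha_{\rm eff}^2\,h_\epsilon(ys,Q^2),\tag{5}
$$
where $X=(\mu^2/Q^2)^\epsilon$. No collinear approximation has been made.

The bubbles are contained in $\alpha_{\rm eff}(Q^2)$. Set $\beta_0=-2n_f/3$, $b=\beta_0\alpha_s/4\pi$ and $b_{\rm eff}=\beta_0\alpha_{\rm eff}/4\pi$. Summing the chain and renormalizing in $\overline{\rm MS}$ gives
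$$
\frac1{b_{\rm eff}}=\frac1b+\frac{1-D(\epsilon)X}{\epsilon},\qquad D(\epsilon)=6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\,B(2-\epsilon,2-\epsilon).\tag{6}
$$
It follows that $Xb_{\rm eff}^2\,dQ^2/Q^2=-db_{\rm eff}/D$. For $\epsilon<0$, $b_{\rm eff}$ tends to the bare value $b_0=b/(1+b/\epsilon)$ as $Q^2\to0$.

Let $h_\epsilon(N,Q^2)=\int(d\nu/\nu)(4m^2/\nu)^{N-1}h_\epsilon(\nu,Q^2)$. We take moments of (5) and integrate by parts in $Q^2$:
$$
\Delta\sigma^{\rm bare}_{q\gamma}(N)=\frac{\alpha e_Q^2}{m^2}\frac{8\pi C_F}{\beta_0^2}\,F_N(\epsilon)\left[b_0\,h_\epsilon(N,0)+\int_0^\infty dQ^2\,b_{\rm eff}\,\frac{\partial h_\epsilon(N,Q^2)}{\partial Q^2}\right].\tag{7}
$$
The $y$ integral equals $(N+2)\Gamma(N)\Gamma(1-\epsilon)/\Gamma(N+2-\epsilon)$. Together with the prefactor in (5) and $1/D$, it gives
$$
F_N(\epsilon)=\frac{(N+2)\,\Gamma(N)\,\Gamma(4-2\epsilon)}{6\,\Gamma(N+2-\epsilon)\,\Gamma(1+\epsilon)\,\Gamma(2-\epsilon)^2}.\tag{8}
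$$

The integral in (7) is finite as $\epsilon\to0$, where $b_{\rm eff}\to b/(1+b\ell)$ with $\ell=\ln(Q^2/\mu^2)-5/3$. All poles lie in the first term, which is proportional to the $n$-dimensional Born cross section. Mass factorization therefore removes exactly the pole part of $F_N(\epsilon)b_0$. Since $b_0=b\sum_j(-b/\epsilon)^j$, the remaining $\epsilon^0$ term is $bF_N(-b)$. Hence
$$
\Delta\hat\sigma_{q\gamma}(N)=\frac{\alpha\alpha_se_Q^2}{m^2}\,\frac{2C_F}{\beta_0}\,\Delta c^{(0)}_{g\gamma}(N)\left[F_N(-b)-F_N(0)\left\langle\frac1{1+b\ell}\right\rangle\right],\tag{9}
$$
as a series in $b$. The average is taken with the weight $-\partial_{Q^2}h(N,Q^2)/h(N,0)$. The finite renormalization of $\Delta q$ that restores helicity conservation [15] changes (9) only at relative order $1/n_f$.

To evaluate the average we take a second Mellin transform, in $Q^2$. With $M=N-v$,
$$
\int\frac{dQ^2}{Q^2}\left(\frac{Q^2}{m^2}\right)^{v}h(N,Q^2)=\frac\pi2\,4^v\,B(M,\tfrac12)\,B(v,M+1)\left[\frac{3-\frac{4v}{N+1}}{2M+1}-\frac{1-\frac{2v}{N+1}}{M}\right].\tag{10}
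$$
Here we used $d\ln\nu\,d\ln Q^2=d\ln r\,d\ln z$. The $r$ integrals of $\beta_r$ and of the logarithm in (3) are $B(M,\frac12)/(2M+1)$ and $B(M,\frac12)/M$. The bracket in (10) factorizes into
$$
\frac{(N-1)(M+1)}{(N+1)\,M\,(2M+1)}.
$$
The residue at $v=0$ is the Born moment, and the rest generates the averages:
$$
\Delta c^{(0)}_{g\gamma}(N)=\frac\pi2\,\frac{N-1}{N}\,B(N,\tfrac32),\tag{11}
$$
$$
R_N(v)\equiv\left\langle\left(\frac{Q^2}{m^2}\right)^{v}\right\rangle=\Gamma(1+v)\,\frac{G(N-v)}{G(N)},\qquad G(M)=\frac{\Gamma(M)^2\,\Gamma(M+2)}{\Gamma(2M+2)}.\tag{12}
$$

### (ii) Photon coupled to the light quark

The process $\gamma q\to qg^*$, $g^*\to Q\bar Q$, has the same graphs as the Compton term of the polarized Drell–Yan process. Let $zs$ be the squared mass of the pair. The $\overline{\rm MS}$ Drell–Yan coefficient is $-(\alpha_sT_F/2\pi)\,C(z)$, with [16]
$$
C(z)=(2z-1)\ln\frac{(1-z)^2s}{\mu^2}+\frac52-z-\frac32z^2.\tag{13}
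$$
For an incoming photon, $\alpha_sT_F$ becomes $\alpha N_ce_q^2$.

The bubbles sit only in the timelike gluon propagator. They multiply the real emission and the collinear counterterm by the same finite factor. With $r=\rho/z$ we thus find
$$
\Delta\hat\sigma_{q\gamma}=-\frac{\alpha N_ce_q^2}{2\pi}\int_\rho^1dz\,C(z)\;\frac{\pi\alpha_s^2C_FT_F}{3N_cm^2}\,\frac{r\beta_r(1+r/2)}{|1+b(\ell_r-i\pi)|^2},\qquad \ell_r=\ln\frac4r-L-\frac53.\tag{14}
$$
The factor following $C(z)$ is the dressed $q\bar q\to Q\bar Q$ cross section.

### (iii) The first moment

We now keep all color factors and consider the $e_Q^2$ terms through ${\cal O}(\alpha\alpha_s^3)$. Let $T_i(s)$ be half the helicity difference of the forward Compton amplitude on parton $i$, renormalized but not yet mass factorized. Crossing the photon reverses its helicity, so $T_i$ is odd in $s$.

The graphs fall into two gauge invariant classes.

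- **Class A.** Both photons attach to one heavy quark loop. Every $s$-channel cut crosses that loop, so the absorptive part consists entirely of heavy quark production.
- **Class B.** The photons attach to different loops. By color conservation and Furry's theorem, each loop needs at least three gluons. Through NNLO this class thus occurs only for $i=g$, as two boxes joined by two gluons. Its only cut without heavy quarks is $\gamma g\to gg$.

*Low energy.* In class A, sum over the positions of the photons $k,k'$ on the loop. The resulting tensor $\Pi^{\mu\nu}$ is analytic near $k=k'=0$ and satisfies $k_\mu\Pi^{\mu\nu}=k'_\nu\Pi^{\mu\nu}=0$ for independent $k$ and $k'$. Differentiating these identities shows that $\Pi^{\mu\nu}$ vanishes when either momentum does. In the forward direction it is therefore ${\cal O}(k^2)$.

The momentum $k$ can be routed through massive lines only, so the remaining integrations can be expanded in $k$. The result is a power series in $s$ that starts no earlier than $s^2$. Being odd, it is ${\cal O}(s^3)$.

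In class B we use the large mass expansion [17]. The hard region is again a power series, and each box vanishes with its photon momentum, so it is ${\cal O}(s^3)$. The region with one soft gluon is scaleless. When both gluons are soft, both boxes become Euler–Heisenberg vertices, and the contribution is ${\cal O}(s^4\ln s)$. In both classes $T_i(s)/s\to0$ as $s\to0$.

*High energy.* We rely on the standard fixed-order power counting of the Regge limit [18]. Terms growing like $s$ come only from gluons exchanged with eikonal couplings between two impact factors. All other contributions are down by a power of $s$.

Class B has no such exchange, because every $t$-channel cut crosses both quark loops. In class A, the impact factor of the parton would have to depend on its helicity. This is excluded in three cases:

- With one exchanged gluon, the impact factor vanishes by color conservation.
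- With two gluons at $t=0$, it depends on a single transverse vector. The helicity projector is an antisymmetric transverse tensor and needs two.
- With any number of gluons at tree level, it is eikonal and independent of helicity.

A helicity dependent impact factor therefore needs three gluons and a loop, which is ${\cal O}(g_s^5)$. Absorbing the three gluons in the rest of the graph costs at least $g_s^3$. A term linear in $s$ thus requires $g_s^8$, whereas NNLO is $g_s^6$. Hence $T_i(s)/s\to0$ also as $s\to\infty$. We make no claim about higher orders.

*Dispersion relation.* In each class we may now write, without subtraction,
$$
\frac{T_i(s)}s=\frac2\pi\int_0^\infty ds'\,\frac{s'\,\Delta\sigma_i^{\rm all\ cuts}(s')}{s'^2-s^2}.\tag{15}
$$
The strongest threshold singularity at NNLO is the Coulomb term $1/\beta$, with $\beta=\sqrt{1-\rho}$. It is integrable because $ds\propto\beta\,d\beta$. Letting $s\to0$ shows that the first moment of the sum of all cuts vanishes.

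The $e_Q^2$ terms have collinear singularities only on the parton side, so
$$
\Delta\sigma_i^{\rm bare}(N)=\sum_j\Delta\hat\sigma_{j\gamma}(N)\,\Gamma_{ji}(N).
$$
The polarized splitting functions are only logarithmic at small $x$, so $\Gamma(1)$ exists. It is invertible as a series in $\alpha_s$. The factorized class A coefficients therefore have zero first moment. Class B appears here at its lowest order and is finite. Its heavy quark cuts must cancel its two-gluon cut.

## 3 Results and Phenomenological Aspects

### The light quark channel

Expanding (9) and (14) gives the leading power of $n_f$ at each order. For all $k\ge0$,
$$
\Delta c^{(k+1)}_{q\gamma}(N)\Big|_{n_f^k}=\frac{C_F}{8\pi^2}\left(\frac{n_f}{24\pi^2}\right)^{k}\Delta c^{(0)}_{g\gamma}(N)\left[F_N(0)\,\partial_v^{\,k+1}\!\left(e^{-v(L+5/3)}R_N(v)\right)_{v=0}-\frac{F_N^{(k+1)}(0)}{(k+1)!}\right],\tag{16}
$$
$$
\Delta d^{(k+1)}_{q\gamma}(\rho)\Big|_{n_f^k}=-\frac{C_FT_F}{24\pi}\left(\frac{n_f}{24\pi^2}\right)^{k}\int_\rho^1dz\,C(z)\,r\beta_r\left(1+\frac r2\right)\frac{{\rm Im}\,(\ell_r+i\pi)^{k+1}}{\pi}.\tag{17}
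$$
The case $k=0$ is the complete NLO result, and $k=1$ is the complete $n_f$ dependence at NNLO.

To display these two orders, let $S_j$ be the harmonic sums. The first two logarithmic derivatives of $R_N$ at $v=0$ are
$$
\begin{aligned}
r_1&=2S_1(2N+1)-2S_1(N-1)-S_1(N+1),\\
r_2&=4S_2(2N+1)-2S_2(N-1)-S_2(N+1).
\end{aligned}
$$
Those of $F_N$ are $S_1(N+1)-5/3$ and $S_2(N+1)-31/9$. With
$$
A_N=\frac{C_F}{16\pi}\,\frac{(N-1)(N+2)}{N^2(N+1)}\,B(N,\tfrac32),
$$
we obtain
$$
\Delta c^{(1)}_{q\gamma}(N)=A_N\left[r_1-S_1(N+1)-L\right],\tag{18}
$$
$$
\Delta c^{(2)}_{q\gamma}(N)\Big|_{n_f}=\frac{n_fA_N}{24\pi^2}\left[\left(r_1-L-\tfrac53\right)^2+r_2-\tfrac12\left(S_1(N+1)-\tfrac53\right)^2-\tfrac12S_2(N+1)+\tfrac{31}{18}\right].\tag{19}
$$
Near threshold, (18) corresponds to $(C_F/12\pi)\,\beta^3\left[\ln 8\beta^2-8/3-L/2\right]$. At high energy its pole at $N=0$ gives $-(C_F/24\pi)\,\rho\ln^3(1/\rho)$.

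The scale dependence checks the subtraction. Requiring that the hadronic cross section be independent of $\mu$ turns (9) into
$$
\Delta P_{gq}(N)=\frac{C_F\alpha_s}{2\pi}\,\frac{d}{db}\left[bF_N(-b)\right].\tag{20}
$$
The second-order term is the moment of
$$
\left(\frac{\alpha_s}{2\pi}\right)^2C_FT_Fn_f\left[-\frac49(4+y)-\frac43(2-y)\ln(1-y)\right],
$$
which is the known two-loop result [15]. At $N=1$, with $a=\alpha_s/4\pi$, Eq. (20) gives $C_F(3a-\frac23n_fa^2-\frac{13}3n_f^2a^3+\dots)$. This agrees with the three-loop splitting function [19]. The large-$n_f$ anomalous dimensions themselves were studied in [20].

### The sum rule

The argument in (iii) gives, for any $\mu$,
$$
\Delta c^{(1)}_{g\gamma}(1)=\Delta c^{(1)}_{q\gamma}(1)=\Delta c^{(2)}_{q\gamma}(1)=0,\tag{21}
$$
$$
\frac{\alpha\alpha_se_Q^2}{m^2}\,(4\pi\alpha_s)^2\,\Delta c^{(2)}_{g\gamma}(1)=-\int_0^\infty\frac{ds}s\,\Delta\sigma(\gamma g\to gg).\tag{22}
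$$
The factor $N-1$ in (11) and (16) confirms this independently for the quark channel at NLO and for its leading $n_f$ terms. The first moments of (17) vanish too. Indeed, at fixed pair mass, $C(z)$ is a combination of $2z-1$ and $(2z-1)\ln[(1-z)^2/z]+\frac52-z-\frac32z^2$, and both integrate to zero on $[0,1]$.

The amplitude for $\gamma g\to gg$ is the QED light-by-light amplitude with $e^4$ replaced by $ee_Qg_s^3d^{abc}/4$. Averaging over the incoming color gives the factor $(N_c^2-4)/16N_c$. The amplitudes with a single helicity flip contribute equally to $(++)$ and $(+-)$ and cancel in the difference. With $t=-xs$ and $u=-(1-x)s$, Eq. (22) becomes
$$
\Delta c^{(2)}_{g\gamma}(1)=-\frac{N_c^2-4}{256\pi^3N_c}\,m^2\!\int_0^\infty\frac{ds}{s^2}\int_0^1dx\left[|f_1(s,t,u)|^2+|f_2|^2-2|f_1(t,s,u)|^2\right].\tag{23}
$$
Here $8\alpha^2f_1$ and $8\alpha^2f_2$ are the QED amplitudes for $++\to++$ and $++\to--$. In terms of the scalar one-loop functions with internal mass $m$ and lightlike external legs, they read [21]
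$$
f_2=1-2m^4\left[D_0(s,t)+D_0(s,u)+D_0(t,u)\right],
$$
$$
\begin{aligned}
f_1(s,t,u)={}&f_2-2+\frac{u-t}s\left[B_0(u)-B_0(t)\right]-\left(\frac{t^2+u^2}{s^2}-\frac{4m^2}s\right)\left[tC_0(t)+uC_0(u)\right]\\
&+m^2s\left[D_0(s,t)+D_0(s,u)\right]+\left[\left(m^2s+\frac{tu}2\right)\frac{t^2+u^2}{s^2}-\frac{2m^2tu}s\right]D_0(t,u).
\end{aligned}\tag{24}
$$
The first moment of the three-loop forward cuts is thus fixed by one-loop functions, and every color structure other than $d^{abc}d^{abc}$ integrates to zero. The $x$ integral in (23) behaves as $163s^4/(216000\,m^8)$ for $s\ll m^2$. We have not evaluated the full integral and make no claim about its value or sign.

### Consequences for $\Delta g$

Equations (18) and (19) indicate how stable the light quark subtraction is. For $n_f=3$ and $\mu=2m$, the NNLO $n_f$ term equals $-0.57\,\alpha_s$ times the NLO term at $N=2$, and $-0.56\,\alpha_s$ times it at $N=3$. One can estimate the missing terms by using the full QCD value $\beta_0=9$. This is only a heuristic, and it gives about $+2.5\,\alpha_s$. The NLO subtraction may therefore carry a large relative uncertainty.

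Finally, consider the direct $e_Q^2$ part of the hadronic cross section. Its moments are $\sum_i\Delta\hat\sigma_{i\gamma}(N)\,\Delta f_i(N)$. Assume that $\int dx\,|\Delta f_i(x)\ln x|$ is finite. By (11) and (21), $\int dS\,\Delta\sigma^Q_{\gamma p}/S$ then vanishes through NLO for any parton densities.

For the same reason, the derivative at $N=1$ involves only the first moments $\Delta G$ and $\Delta\Sigma$ of the gluon and singlet quark densities. Using (11) and (18), we find through NLO
$$
\int\frac{dS}S\,\ln\frac S{S_0}\;\Delta\sigma^Q_{\gamma p}=-\frac{\pi\alpha\alpha_se_Q^2}{3m^2}\left[(1+\alpha_sK)\,\Delta G+\frac{\alpha_sC_F}{2\pi}\left(1-\frac32L\right)\Delta\Sigma\right].\tag{25}
$$
The scale $S_0$ is arbitrary, and
$$
K=12\int_0^1\frac{d\rho}\rho\,\ln\rho\;\Delta c^{(1)}_{g\gamma}(\rho)
$$
is a number determined by the gluon coefficient of [2]. Equation (25) relates the cross section to the gluon spin without a parametrization of $\Delta g(x)$. Its use requires data over a wide range of energies, with the $e_q^2$ and resolved photon contributions subtracted.

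## References

1. M. Stratmann, *NLO Corrections to Heavy Quark Production with Polarized Beams*, DTP/98/34 (1998).
2. I. Bojak and M. Stratmann, Phys. Lett. B **433**, 411 (1998); Nucl. Phys. B **540**, 345 (1999), B **569**, 694(E) (2000).
3. Z. Merebashvili, A.P. Contogouris and G. Grispos, hep-ph/0007050.
4. F. Hekhorn and M. Stratmann, arXiv:1805.09026.
5. B.A. Kniehl, A.V. Kotikov, Z.V. Merebashvili and O.L. Veretin, arXiv:0905.1649.
6. J. Blümlein, C. Raab and K. Schönwald, Nucl. Phys. B **948**, 114736 (2019).
7. T.O. Eynck and S. Moch, Phys. Lett. B **495**, 87 (2000).
8. J. Ablinger *et al.*, arXiv:2602.10334.
9. S.B. Gerasimov, Sov. J. Nucl. Phys. **2**, 430 (1966); S.D. Drell and A.C. Hearn, Phys. Rev. Lett. **16**, 908 (1966); G. Altarelli, N. Cabibbo and L. Maiani, Phys. Lett. B **40**, 415 (1972).
10. S.J. Brodsky and I. Schmidt, hep-ph/9711413.
11. S.D. Bass, S.J. Brodsky and I. Schmidt, Phys. Lett. B **437**, 417 (1998).
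12. N. Watanabe, Y. Kiyo and K. Sasaki, arXiv:1110.2625.
13. V.M. Budnev *et al.*, Phys. Rept. **15**, 181 (1975); A.V. Manohar, P. Nason, G.P. Salam and G. Zanderighi, JHEP **12**, 046 (2017).
14. A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. **95**, 277 (1984); M. Beneke, Phys. Rept. **317**, 1 (1999).
15. R. Mertig and W.L. van Neerven, Z. Phys. C **70**, 637 (1996); W. Vogelsang, Phys. Rev. D **54**, 2023 (1996).
16. T. Gehrmann, hep-ph/9702263, Eq. (23) and the coefficients following it.
17. V.A. Smirnov, *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).
18. H. Cheng and T.T. Wu, *Expanding Protons* (MIT Press, 1987); L.N. Lipatov, Phys. Rept. **286**, 131 (1997).
19. S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B **889**, 351 (2014).
20. J.A. Gracey, hep-ph/9609301; J.F. Bennett and J.A. Gracey, hep-ph/9803446.
21. G.J. Gounaris, P.I. Porfyriadis and F.M. Renard, hep-ph/9902230, Appendix A.
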